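# An elementary proof of the differentiable stability of Green's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tuschmann and Wiemeler proved that a closed $n$-manifold with mean scalar curvature at least $n(n-1)$ and conjugate radius close to $\pi$ is diffeomorphic to a spherical space form, provided four auxiliary bounds hold. Their proof rests on Anderson's $C^{2,\alpha}$ compactness theorem. We give a short proof from one identity for the Riccati equation, with no elliptic theory and no convergence theorem for metric tensors. Two of the four auxiliary bounds turn out to be unnecessary.

## 1. Introduction

Manifolds are connected and have dimension $n\ge2$, the case $n=1$ being trivial. For a closed Riemannian manifold $M$, let $\overline{\operatorname{scal}}\,M$ be the mean of its scalar curvature, $\operatorname{conj}M$ its conjugate radius and $\operatorname{inj}M$ its injectivity radius.

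### Previous results

Green [Gr] proved that $\overline{\operatorname{scal}}\,M\ge n(n-1)$ implies $\operatorname{conj}M\le\pi$, with equality only for constant curvature $1$. Kwong [Kw] and Ge and Zhang [GZ], among others, have extended the inequality to classes of noncompact manifolds. The best stability result I know of is the following, and I know of no proof of it other than the original one.

**Theorem A** (Tuschmann–Wiemeler [TW, Theorem 1.3]). *For all $n$, all $C,\lambda_0,\lambda_1,i_0>0$ and all $0\le\beta<1$ there is $\varepsilon>0$ such that every closed Riemannian $n$-manifold with*

$$\overline{\operatorname{scal}}\,M\ge n(n-1),\qquad \operatorname{conj}M\ge\pi-\varepsilon,\qquad \operatorname{Ric}\ge-\lambda_0,\qquad \operatorname{inj}M\ge i_0, \tag{a}$$

$$\|\nabla\operatorname{Ric}\|\le\lambda_1,\qquad \operatorname{Vol}M\le \frac{C}{(\pi-\operatorname{conj}M)^{\beta}} \tag{b}$$

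*is diffeomorphic to a spherical space form.*

Their proof first derives an upper Ricci bound. It then takes a $C^{2,\alpha}$ limit by Anderson's theorem [An], passes the conjugate radius to the limit, and runs the equality case of Green's argument there. Most of the work lies in Anderson's theorem, whose proof needs harmonic coordinates, a blow-up argument, the Cheeger–Gromoll splitting theorem, elliptic regularity and the gluing of charts.

### What is new

The proof below uses none of these tools, and it does not use (b).

**Theorem B.** *For all $n$ and all $\lambda_0,i_0>0$ there is $\varepsilon=\varepsilon(n,\lambda_0,i_0)>0$ such that every closed Riemannian $n$-manifold satisfying* (a) *is diffeomorphic to a spherical space form.*

Theorem B contains Theorem A. It also confirms the expectation, stated in [TW, Remark 1.9], that both bounds in (b) can be removed.

The simplification comes from passing distances to the limit instead of curvatures. Write $d_p=d(p,\cdot)$. The deficit in Green's inequality is exactly an integral of $|\nabla^2\cos d_p+(\cos d_p)g|^2$. When the deficit tends to zero, $\cos d_p$ satisfies $f''+f=0$ along geodesics in the limit, and this gives the spherical law of cosines.

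### Tools and credit

Besides basic facts about Jacobi fields and tubular neighbourhoods, we use four textbook results.

* **Liouville.** The geodesic flow preserves the canonical measure on the unit tangent bundle.
* **Bishop.** If $M^n$ is complete and $\operatorname{Ric}\ge-\lambda_0$, then $\operatorname{Vol}B(p,\rho)\le C(n,\lambda_0,\rho)$.
* **Gromov's metric precompactness** [Pe, §11.1]. A sequence of pointed complete $n$-manifolds with $\operatorname{Ric}\ge-\lambda_0$ subconverges, in the pointed Gromov–Hausdorff sense, to a proper geodesic metric space. This is a ball-counting argument and asserts no regularity of the limit. The Arzelà–Ascoli theorem holds for maps into such a converging sequence.
* **Killing–Hopf.** A closed manifold of constant curvature $1$ is a spherical space form.

Several ideas are borrowed, although each step is proved in full. Step 1 recasts Green's averaging in the Riccati form that goes back to Hopf [Ho]. Estimates like the one in Step 2 are due to Brocks [Br] and Dai and Wei [DW]. Integrating an $L^2$ Hessian bound along geodesics, as in Step 3, is an idea of Colding [Co]. Step 4 uses Gromov's embedding by distance functions; see [Ka, Fu, We].

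## 2. Proof of Theorem B

Suppose the theorem fails for some $n,\lambda_0,i_0$. Take counterexamples $M_k$ for $\varepsilon=1/k$ and enlarge their metrics by factors tending to $1$, so that

$$\operatorname{conj}M_k>\pi,\qquad \operatorname{Ric}\ge-\lambda_0,\qquad \operatorname{inj}M_k\ge i_0,\qquad \liminf_{k\to\infty}\overline{\operatorname{scal}}\,M_k\ge n(n-1).$$

It suffices to show that some $M_k$ carries a metric of constant curvature $1$. From now on, $C$ and the constants in $O(\cdot)$ depend only on $n,\lambda_0,i_0$. Norms of matrices and tensors are Hilbert–Schmidt norms.

### Step 1. The deficit in Green's inequality

Let $u\in T_pM_k$ be a unit vector and $\gamma(t)=\exp_p tu$. In a parallel orthonormal frame of $\gamma'^\perp$, the Jacobi equation reads $J''+RJ=0$, where $R$ is symmetric and $\operatorname{tr}R=\operatorname{Ric}(\gamma',\gamma')$. Let $J$ be the matrix solution with $J(0)=0$ and $J'(0)=I$.

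The matrix $J$ is invertible on $(0,\pi]$. There $U=J'J^{-1}$ is symmetric and satisfies $U'+U^2+R=0$, and $tU\to I$ as $t\to0$. Put

$$H_u(t)=(\cos t)\,I-(\sin t)\,U(t).$$

For $0<t<i_0$, the matrix $U(t)$ is the Hessian of $d_p$ on $\gamma'^\perp$. The tensor $\nabla^2\cos d_p+(\cos d_p)g$ therefore equals $H_u(t)$ on $\gamma'^\perp$, and it has $\gamma'$ in its kernel. Denoting its norm by $h_p$, we have

$$h_p(\exp_p tu)=|H_u(t)|\qquad(0<t<i_0). \tag{1}$$

The Riccati equation gives

$$
\begin{aligned}
(\sin t\,\operatorname{tr}H_u)'&=(n-1)(\cos^2t-\sin^2t)-2\sin t\cos t\,\operatorname{tr}U+\sin^2t\,\big(|U|^2+\operatorname{tr}R\big)\\
&=|H_u|^2-(n-1-\operatorname{tr}R)\sin^2t .
\end{aligned}
$$

Integrate over $(0,\pi)$. The boundary terms vanish, so

$$D(u):=\int_0^\pi|H_u|^2\,dt=\int_0^\pi\big(n-1-\operatorname{Ric}(\gamma',\gamma')\big)\sin^2t\,dt\ \le\ C. \tag{2}$$

Let $\delta(p)\ge0$ be the mean of $D$ over the unit sphere of $T_pM_k$. By (2) and Liouville's theorem, the mean of $\delta$ over $M_k$ is

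$$\bar\delta_k=\frac\pi2\Big(n-1-\frac1n\,\overline{\operatorname{scal}}\,M_k\Big),$$

and hence $\bar\delta_k\to0$. By Fubini's theorem, the functions $x\mapsto\int_{B(x,5)}\delta$ and $p\mapsto\delta(p)\operatorname{Vol}B(p,5)$ have the same mean. By Bishop's inequality this mean is at most $C\bar\delta_k$. So there are points $o_k\in M_k$ with

$$\int_{B(o_k,5)}\delta\ \longrightarrow\ 0. \tag{3}$$

### Step 2. Normal coordinates are almost Euclidean near the origin

Along the same geodesic, let $A$ be the matrix solution of the Jacobi equation with $A(-\pi/2)=0$ and $A(0)=I$. Then $V(t)=A'(t)A(t)^{-1}$ is the matrix $U(t+\pi/2)$ of the geodesic starting at $\gamma(-\pi/2)$.

Since $\sin(t+\pi/2)\ge\frac12$ on $[0,1]$, the bound (2) gives $\int_0^1|V|^2\le C$. Hence $\int_0^t|V|\le C\sqrt t$ for $0\le t\le1$. Gronwall's inequality, applied to $A'=VA$ and $(A^{-1})'=-A^{-1}V$, yields $A^{\pm1}=I+O(\sqrt t)$.

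The Wronskian $A^TJ'-(A')^TJ=A^T(J'-VJ)$ is constant, and it equals $I$ at $t=0$. Thus $(A^{-1}J)'=A^{-1}(J'-VJ)=(A^TA)^{-1}$, and

$$J(t)=A(t)\int_0^t(A^TA)^{-1}\,ds=t\big(I+O(\sqrt t)\big).$$

So for $|v|\le1$, the differential of $\exp_p$ at $v$ changes lengths by a factor $1+O(\sqrt{|v|})$. Fix $0<r<\frac13\min(1,i_0)$, independent of $k$ and $p$, such that

$$d\exp_p\ \text{changes lengths by a factor in }[\tfrac12,2]\ \text{ on }\{|v|\le 2r\}. \tag{4}$$

For unit vectors $\omega,\theta$ and $t\le r$, a shortest path from $\exp_pt\omega$ to $\exp_pt\theta$ stays in $\bar B(p,2t)$. Therefore

$$d(\exp_pt\omega,\exp_pt\theta)=t\,|\omega-\theta|\,\big(1+O(\sqrt t)\big). \tag{5}$$

### Step 3. The law of cosines

Let $B\subset\mathbb R^n$ be the closed ball of radius $r$ about $0$. Let $d_S$ be the distance of the unit sphere $S^n$, written on $B$ in normal coordinates.

**Claim.** *Take any points $x_k\in B(o_k,4)$, identify $T_{x_k}M_k$ isometrically with $\mathbb R^n$, and put $E_k=\exp_{x_k}|_B$. Then $d(E_kv,E_kw)\to d_S(v,w)$ uniformly on $B\times B$.*

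*Proof.* The functions $c_k(v,w)=\cos d(E_kv,E_kw)$ are smooth and symmetric, and they are uniformly Lipschitz by (4). By Arzelà–Ascoli, it suffices to show that every uniform subsequential limit $c$ equals $\cos d_S$.

Write $v=s\omega$ and $w=t\theta$ in polar coordinates, and let $L=\partial_t^2+1$. Since $t\mapsto E_k(t\theta)$ is a unit speed geodesic, $|Lc_k(v,w)|\le h_{E_kv}(E_kw)$. By (4), the Jacobians of the exponential maps at $x_k$ and at $p=E_kv$ are bounded above and below. So (1) and (3) give

$$\iint_{B\times B}|Lc_k|^2\ \le\ C\int_{B(x_k,r)}\Big(\int_{B(p,2r)}h_p^2\Big)dp\ \le\ C\int_{B(o_k,5)}\delta\ \longrightarrow\ 0 .$$

For $\varphi\in C_c^\infty(0,r)$, consider the functions of $(v,\theta)\in B\times S^{n-1}$ given by

$$\int_0^r c_k(v,t\theta)\,L\varphi(t)\,dt=\int_0^r Lc_k(v,t\theta)\,\varphi(t)\,dt.$$

They tend to $0$ in $L^2$. Along the subsequence they also tend uniformly to the continuous function $\int_0^r c(v,t\theta)L\varphi(t)\,dt$, which must therefore vanish identically.

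Thus, for every $v$ and $\theta$, the function $t\mapsto c(v,t\theta)$ solves $f''+f=0$ weakly. It is then a linear combination of $\cos t$ and $\sin t$, and its value at $t=0$ is $\cos s$. Hence

$$\kappa=\frac{c(s\omega,t\theta)-\cos s\cos t}{\sin s\,\sin t}$$

does not depend on $t$. By the symmetry of $c$, it does not depend on $s$ either. Put $s=t$ and let $t\to0$. Since (5) is uniform in $k$,

$$1-\kappa=\lim_{t\to0}\frac{1-c(t\omega,t\theta)}{\sin^2t}=\tfrac12|\omega-\theta|^2=1-\langle\omega,\theta\rangle .$$

So $c(s\omega,t\theta)=\cos s\cos t+\langle\omega,\theta\rangle\sin s\sin t=\cos d_S(s\omega,t\theta)$. $\square$

### Step 4. A local diffeomorphism to a space form

**The limit.** Pass to a subsequence such that $(M_k,o_k)$ converges to a proper geodesic space $(X,o)$. Let $x\in B(o,4)$ and $x_k\to x$. By Arzelà–Ascoli and the Claim, the maps $E_k$ subconverge to an isometry from $(B,d_S)$ onto $\bar B(x,r)$.

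Distance-preserving maps between open subsets of $S^n$ are restrictions of orthogonal maps. These isometries are therefore charts that make $B(o,4)$ a smooth Riemannian manifold of curvature $1$. In such a manifold no geodesic longer than $\pi$ is minimizing, so $X=\bar B(o,\pi)$.

Consequently $X$ is a closed manifold of curvature $1$, and $M_k=B(o_k,4)$ for large $k$. Moreover, whenever $x_k\to x$, a subsequence satisfies

$$E_k\longrightarrow\exp_x\quad\text{uniformly on }B \tag{6}$$

for a suitable isometric identification $T_xX=\mathbb R^n$, and $\exp_x$ is injective on $B$.

**The map.** Choose a smooth function $\psi$ with $\psi'<0$ on $[0,r^2/4)$ and $\psi=0$ on $[r^2/4,\infty)$. For $p$ in $X$ or in $M_k$, the function $f_p=\psi(d_p^2)$ is smooth and supported in $\bar B(p,r/2)$. By the Gauss lemma,

$$\nabla f_p(x)=-2\psi'(|v|^2)\,v\qquad\text{if }p=\exp_xv,\ |v|<r. \tag{7}$$

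On $X$ these gradients span every tangent space, so by compactness finitely many of the $f_p$ define an immersion. This immersion separates all pairs of distinct points in an open neighbourhood of the diagonal of $X\times X$. Since $f_x(x)>f_x(y)$ for $y\ne x$, finitely many more functions separate the remaining compact set of pairs. We obtain an embedding

$$\Phi=(f_{p_1},\dots,f_{p_N}):X\to\mathbb R^N .$$

Let $P$ be the smooth projection from a tubular neighbourhood of $\Phi(X)$ to $X$, so that $P\circ\Phi=\operatorname{id}$. Choose $p_j^k\in M_k$ with $p_j^k\to p_j$, and set $\Phi_k=(f_{p_1^k},\dots,f_{p_N^k})$. Then $\Phi_k(x_k)\to\Phi(x)$ whenever $x_k\to x$. So for large $k$ the image of $\Phi_k$ lies in the tubular neighbourhood, and we have a smooth map

$$F_k=P\circ\Phi_k:M_k\to X .$$

**The map has no critical points.** Suppose that infinitely many $F_k$ have a critical point $x_k$. Pass to a subsequence such that $x_k\to x$ and (6) holds. Fix $j$.

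* If $d(x,p_j)\ge r$, then $\nabla f_{p_j}(x)=0$, and $\nabla f_{p_j^k}(x_k)=0$ for large $k$.
* If $d(x,p_j)<r$, write $p_j=\exp_xv$ and, for large $k$, $p_j^k=E_kv_k$, with $|v|,|v_k|<r$. Then $v_k\to v$ by (6) and the injectivity of $\exp_x$. So $\nabla f_{p_j^k}(x_k)\to\nabla f_{p_j}(x)$ by (7).

Hence $d\Phi_k(x_k)\to d\Phi(x)$ as linear maps $\mathbb R^n\to\mathbb R^N$. It follows that $dF_k(x_k)\to dP\circ d\Phi(x)=\operatorname{id}$, which contradicts the choice of $x_k$.

So $F_k$ is a local diffeomorphism for large $k$. The pullback of the metric of $X$ is a metric of constant curvature $1$ on the closed manifold $M_k$. By the Killing–Hopf theorem, $M_k$ is diffeomorphic to a spherical space form. This contradiction proves Theorem B, and with it Theorem A. $\blacksquare$
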